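# Topological orbital superfluid beyond mean-field theory in a rotating flat-band optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological superfluids driven by $s$-wave attraction in orbital optical lattices have been predicted within the mean-field approximation. Here we treat the rotating $p$–$d$ square lattice without that approximation. We tune the lowest band to be flat and keep all three bands and the full on-site attraction $U$. A pairing field much weaker than $U$ fixes the phase of the condensate. We prove that, as $U$ becomes small compared with the hopping, the density matrix and quasiparticle peaks of every exact ground state converge to those of an explicit Bogoliubov–de Gennes Hamiltonian, uniformly in momentum and system size. At every partial filling of the flat band, the Chern number per spin block is $\pm2$ when the rotation energy exceeds $[5/12-1/(3\pi)]U\approx0.31U$, and zero below this value. The quasiparticle gap is linear in $U$ and reaches $0.28U$.

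## I. INTRODUCTION

Orbital degrees of freedom offer a route to topological states in optical lattices that does not rely on spin-orbit coupling [1,2]. Rotating each site about its own center splits the $p_x\pm ip_y$ orbitals [2,3], and orbital or sublattice structure can turn $s$-wave attraction into chiral pairing [4,5]. Hao, Guo and Zhang [6] combined these ideas in a square lattice with $p_x$, $p_y$ and $d_{x^2-y^2}$ orbitals. In mean-field theory they found a chiral $d$-wave superfluid with Chern number two in each of two spin blocks. It requires a rotation energy $|\Omega|>\sqrt{\Delta^2+(\epsilon_M-\mu)^2}$, where $\Delta$ is the pairing amplitude and $\epsilon_M$ is the energy at which the $p$ bands touch. For dispersive bands, this window of fillings closes as $\Omega$ decreases, and $\Delta$ is exponentially small at weak attraction.

Recent work has approached these limitations from several sides. Narrow spin-orbit-coupled bands give topological gaps of up to $12.5\%$ of the interaction, still in mean-field theory [7]. For an isolated flat band with time-reversal symmetry, the projected Hubbard model has exact BCS ground states and quasiparticles [8–10], but these are not chiral. Exact chiral paired states are known for spinless fermions projected to an isolated flat band [11], and exact topological pair-density waves have also been constructed [12]. In both cases the excitation gap is estimated or argued rather than proved. Stability theorems [13,14] apply to unprojected models, but only when the interaction is much weaker than a gap that is already present.

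In this paper we determine the one-particle density matrix and spectral function of the exact ground state in the lattice of Ref. [6], at a point where its lowest band is flat. This band touches a dispersive band, so it cannot be treated by projection, and the touching is the origin of the topology. We show that the chiral $d$-wave state occupies every partial filling, and we obtain its critical rotation and gap in closed form. The many-body result is asymptotic in weak attraction and uses a pairing field that vanishes relative to the gap. Without this field we obtain the same state within Hartree–Fock–Bogoliubov theory.

Section II defines the model. Section III constructs the Bogoliubov–de Gennes (BdG) Hamiltonian and finds its gap and Chern number. Section IV proves that it describes the exact ground state. Section V discusses signatures and the limits of the result.

## II. OPTICAL LATTICE AND MODEL

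We use a periodic square lattice with $N=L^2$ sites and $L$ odd. The operator $c_{ia\sigma}$ annihilates an atom of spin $\sigma$ in orbital $a=x,y,d$ on site $i$. Reference [6] takes $t_{pp}=t_{dd}=t_{pd}=t$, a transverse hopping $t'_{pp}=0.2t$, and a $p$–$d$ offset $\delta=6.4t$. We keep the first choice and set $t'_{pp}=0$ and $\delta=2t$. This is the bottom-band counterpart, at zero rotation, of the tuning found by Sun *et al.* [15].

The hopping Hamiltonian $H_0$ is real and symmetric in the site basis. We measure energies from $-2t$ and absorb a constant phase into the $d$ component. With $\alpha_l=\cos(k_l/2)$ and $\beta_l=\sin(k_l/2)$, the Bloch matrix is

$$
h(k)=4t\,T^{T}T,\qquad T=\begin{pmatrix}\alpha_x&0&\beta_x\\0&\alpha_y&\beta_y\end{pmatrix}.\tag{1}
$$

It has a flat band at zero energy with eigenvector $u$, and two dispersive bands:

$$
u(k)=\frac{(\beta_x\alpha_y,\ \alpha_x\beta_y,\ -\alpha_x\alpha_y)^T}{\sqrt{1-\beta_x^2\beta_y^2}},\qquad \epsilon_{1,2}(k)=4t\,(1\mp|\beta_x\beta_y|).\tag{2}
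$$

The flat band is touched only at $M=(\pi,\pi)$, where $\epsilon_1\simeq t|q|^2/2$ with $q=k-M$. For odd $L$, the momenta $q$ lie on the grid $(2\pi/L)(\mathbb Z+\tfrac12)^2$. Hence, for every $\epsilon>0$,

$$
N^{-1}\,\#\{(k,n):\epsilon_n(k)\le\epsilon\}\le C\epsilon/t .\tag{3}
$$

Throughout, $C$ denotes constants independent of $L$, $k$ and the small parameters introduced below.

The orbital weights of the flat band are $\varrho_a=N^{-1}\sum_ku_a^2$. Expanding the denominator of $u_d^2$ as a geometric series gives, for $L\to\infty$,

$$
\varrho_d=\sum_{m\ge1}\binom{1/2}{m}^2=\frac4\pi-1,\qquad \varrho_x=\varrho_y=1-\frac2\pi .\tag{4}
$$

Let $w_a(r)$ be the real harmonic Wannier functions. Write $c_{i\sigma}(r)=\sum_aw_a(r)c_{ia\sigma}$ and $n_{i\sigma}(r)=c^\dagger_{i\sigma}(r)c_{i\sigma}(r)$. The $s$-wave attraction is

$$
H_{int}=-g\sum_i\int dr\;n_{i\uparrow}(r)\,n_{i\downarrow}(r),\qquad g>0 .\tag{5}
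$$

Its $p$-orbital part is the interaction of Ref. [6]. We also keep the $d$-orbital terms, because the flat band has $d$ weight. The integrals $U_{ab}=g\int w_a^2w_b^2$ are $U_{xx}\equiv U$, $U_{xy}=U/3$, $U_{xd}=U/2$ and $U_{dd}=3U/4$.

We define $\hat E=\mathrm{diag}(E_p,E_p,E_d)$, with entries $\frac12\sum_bU_{ab}\varrho_b$. For $L\to\infty$,

$$
E_p=\Big(\frac5{12}-\frac1{3\pi}\Big)U\approx0.311U,\qquad E_d=\Big(\frac18+\frac1{2\pi}\Big)U\approx0.284U .\tag{6}
$$

The full Hamiltonian is

$$
H=H_0-\Omega\sum_{i\sigma}c_{i\sigma}^\dagger\ell_zc_{i\sigma}+H_U+H_\lambda+V,\qquad H_U=H_{int}+\sum_{i\sigma}c^\dagger_{i\sigma}\hat Ec_{i\sigma}.\tag{7}
$$

Here $\ell_z$ equals $\sigma_y$ on the $p$ orbitals and zero on $d$, which is the rotation term of Ref. [6]. The $\hat E$ term is a choice of chemical potential together with a shift of $\delta$ by $E_d-E_p$. The weak field is

$$
H_\lambda=\lambda\sum_{ia}\Big[\cos\theta\,(n_{ia\uparrow}+n_{ia\downarrow})+\sin\theta\,(c^\dagger_{ia\uparrow}c^\dagger_{ia\downarrow}+\mathrm{H.c.})\Big],\qquad 0<\theta<\pi .\tag{8}
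$$

It selects the phase and the flat-band filling, which will be $\nu=\sin^2(\theta/2)$ per spin. Finally, $V=\sum_iV_i$ is any translation-invariant, spin-conserving perturbation of fixed range with $\|V_i\|\le\lambda'$. It allows, for example, a small nonzero $t'_{pp}$.

We fix $\theta$ and $\Omega/U$, away from the critical value $|\Omega|=E_p$, and consider any limit in which

$$
\frac Ut\to0,\qquad\frac\lambda U\to0,\qquad\frac{U\eta+\lambda'}{\lambda}\to0,\qquad L\to\infty,\qquad\text{where }\ \eta=\frac Ut\ln\frac tU .\tag{9}
$$

One example is $\lambda=U\sqrt{U/t}$ and $V=0$. No relation between $L$ and the couplings is required, so the thermodynamic limit may be taken first.

## III. HOMOGENEOUS SUPERFLUID WITH CHIRAL $d$-WAVE ORDER

Let $P$ be the flat-band projector, which is real and symmetric in the site basis. We split $c=\bar c+b$, with $\bar c=Pc$. A bar on any other operator means that $c$ is replaced by $\bar c$.

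Mirror symmetry makes the on-site block of $P$ diagonal. Thus $\{\bar c_{i\sigma}(r),\bar c^\dagger_{i\sigma}(r)\}=\rho(r)\equiv\sum_a\varrho_aw_a^2(r)$, and $\hat E=\frac g2\int\rho\,ww^T$. Since $\bar n_{i\sigma}(r)^2=\rho(r)\bar n_{i\sigma}(r)$, we obtain the sum of squares familiar from Refs. [8–10]:

$$
\bar H_U=\frac g2\sum_i\int dr\,[\bar n_{i\uparrow}(r)-\bar n_{i\downarrow}(r)]^2\ \ge0 .\tag{10}
$$

The rotation term has no flat-band part, because $u^T\ell_zu=0$. We introduce the operators

$$
f_\uparrow=\cos\tfrac\theta2\,\bar c_\uparrow+\sin\tfrac\theta2\,\bar c^\dagger_\downarrow,\qquad f_\downarrow=\cos\tfrac\theta2\,\bar c_\downarrow-\sin\tfrac\theta2\,\bar c^\dagger_\uparrow ,\tag{11}
$$

and let $\Phi$ be the vacuum of all $f$ and $b$. Because $\bar n_\uparrow-\bar n_\downarrow=f_\uparrow^\dagger f_\uparrow-f_\downarrow^\dagger f_\downarrow$, we have $\bar H_U\Phi=H_0\Phi=0$. Also $\bar H_\lambda=\lambda N_f+\text{const}$, where $N_f$ counts the $f$ particles.

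In $\Phi$ the on-site averages are $\langle n_\sigma(r)\rangle=\nu\rho(r)$ and $\langle c_\downarrow(r)c_\uparrow(r)\rangle=-\frac12\rho(r)\sin\theta$. Decoupling $H_U$ with these values gives, in the Nambu basis $\psi_k=(c_{k\uparrow},c^\dagger_{-k\downarrow})^T$,

$$
\mathcal H(k)=h(k)\tau_z-\Omega\,\ell_z+\hat E\,\tau_\theta,\qquad\tau_\theta=\tau_z\cos\theta+\tau_x\sin\theta .\tag{12}
$$

The other spin block is the particle-hole copy of this one. We denote the projector onto the negative eigenvalues of $\mathcal H(k)$ by $\Pi(k)$, and study two overlapping regions of the Brillouin zone.

First suppose that $\epsilon_1(k)\ge KU$ with $K$ large. Perturbation theory around $h\tau_z$ gives low-energy eigenvalues $\pm u^T\hat Eu+O(U/K)$, where $E_d\le u^T\hat Eu\le E_p$. It also gives

$$
\Pi(k)=uu^T\otimes\frac{1-\tau_\theta}2+(1-uu^T)\otimes\frac{1-\tau_z}2+O(1/K).\tag{13}
$$

The leading term is real, and it describes $\Phi$.

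Next suppose that $\epsilon_1(k)\le KU$ with $K$ fixed, so that $q=|q|(\cos\varphi,\sin\varphi)$ is small. The $d$ orbital lies near $8t$. Eliminating it leaves, up to errors $o(U)$,

$$
\mathcal H_2=E_p\,(x\,vv^T\tau_z+\tau_\theta)-\Omega\sigma_y,\qquad x=\frac{t|q|^2}{2E_p},\qquad v=(\cos\varphi,-\sin\varphi)^T .\tag{14}
$$

Set $\omega=|\Omega|/E_p$. The eigenvalues $\pm E_p\sqrt y$ of this $4\times4$ matrix obey

$$
(1-y)x^2-2zx\cos\theta+z^2-4\omega^2y=0,\qquad z=\omega^2-1+y .\tag{15}
$$

At $y=0$ the left side equals $|1-\omega^2+xe^{i\theta}|^2$, which vanishes only for $x=0$ and $\omega=1$. The smaller root $y$ tends to one as $x\to\infty$. Therefore $\mathcal H$ has a gap $E_g\ge U/C$ whenever $\omega\ne1$.

For $\omega>1$ the gap can be made explicit. Note that $z^2-4\omega^2y=[y-(\omega-1)^2][y-(\omega+1)^2]$. If $\cos\theta\le0$, Eq. (15) therefore has no solution with $y<\min\{1,(\omega-1)^2\}$, while $y=(\omega-1)^2$ occurs at $x=0$.

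If $\cos\theta>0$ and $y<\sin^2\theta$, a real root $x$ requires $4\omega^2y(1-y)\ge z^2(\sin^2\theta-y)$. Using $z\ge\omega^2-1$ gives $\sqrt y\ge\sin\theta\,(\omega^2-1)/(\omega^2+1)$. Up to $o(U)$, we thus have

$$
\begin{aligned}
E_g&=\min\{E_d,\ |\Omega|-E_p\}, &&\nu\ge\tfrac12,\\
E_g&\ge\min\Big\{E_d,\ 2\sqrt{\nu(1-\nu)}\,E_p\,\frac{\omega^2-1}{\omega^2+1}\Big\}, &&\nu<\tfrac12 .
\end{aligned}\tag{16}
$$

We now compute the Chern number

$$
\mathcal C=\frac i{2\pi}\int d^2k\ \mathrm{tr}\,\Pi\,[\partial_{k_x}\Pi,\partial_{k_y}\Pi].\tag{17}
$$

It is unchanged if $\Pi$ is replaced by a continuous family of projectors that is everywhere at distance less than one from it. By Eqs. (13) and (14), we may choose a family that is real outside a disc around $M$ and has the form $e^{i\varphi\sigma_y}\Pi(x)e^{-i\varphi\sigma_y}$ inside it.

Real projectors have no Berry curvature. Inside the disc, $\partial_\varphi\Pi=i[\sigma_y,\Pi]$ gives

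$$
\mathrm{tr}\,\Pi[\partial_x\Pi,\partial_\varphi\Pi]=i\,\partial_x\mathrm{tr}(\sigma_y\Pi).
$$

The trace $\mathrm{tr}(\sigma_y\Pi)$ vanishes on the rim, where $\Pi$ is real. At the center, $\mathcal H_2=E_p\tau_\theta-\Omega\sigma_y$. Hence

$$
\mathcal C=\mathrm{tr}(\sigma_y\Pi)\big|_{x=0}=\begin{cases}2\,\mathrm{sgn}\,\Omega,&|\Omega|>E_p,\\0,&|\Omega|<E_p.\end{cases}\tag{18}
$$

This has the form of the criterion in Ref. [6]. The pairing amplitude is now $E_p\sin\theta$ and the Hartree-shifted detuning is $E_p\cos\theta$, so the filling drops out. Projected on the lowest band of $h-\Omega\ell_z$, the pairing near $M$ is proportional to $(q_x\pm iq_y)^2$, which is chiral $d$-wave.

At the mean-field level, Eq. (12) needs no pairing field. To see this, set $\lambda=V=0$ and minimize $\langle H\rangle$ over all translation-invariant, $S_z$-conserving Gaussian states with $2\nu$ atoms per site. This class includes all on-site singlet channels and the Hartree and Fock terms.

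Comparison with $\Phi$ gives $\langle H\rangle\le0$, and so $\langle H_0\rangle\le CUN$. By Eq. (3), the density of $b$ particles tends to zero. It follows that $\langle\bar H_U\rangle=o(UN)$. Let $G_k$ be the $2\times2$ Nambu density matrix of the flat-band state with on-site wave function $u_k(r)$. Wick's theorem gives

$$
\frac{\langle\bar H_U\rangle}N=\frac g2\int dr\Big[\langle\bar n_\uparrow-\bar n_\downarrow\rangle^2+\frac1{N^2}\sum_{kk'}|u_k(r)|^2|u_{k'}(r)|^2\,\mathrm{tr}\,G_k(1-G_{k'})\Big].\tag{19}
$$

The weights $g\int|u_k|^2|u_{k'}|^2$ are at least $U/C$, since each $u_k(r)$ is a normalized polynomial of degree at most two times a Gaussian. The trace, symmetrized in $k$ and $k'$, is half of

$$
\mathrm{tr}\,[(G_k-G_{k'})^2+G_k(1-G_k)+G_{k'}(1-G_{k'})].
$$

Thus $G_k$ approaches a $k$-independent projector in mean square. The first term of Eq. (19) fixes its rank to be one. The density then fixes it to be $(1-\tau_\theta)/2$, up to the condensate phase.

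The minimizer is a ground state of its own mean field, which is therefore $\mathcal H-\mu\tau_z+o(U)$, with a Lagrange multiplier $\mu$. Away from $M$, this reproduces $(1-\tau_\theta)/2$ only if $\mu=o(U)$. Equations (16) and (18) therefore hold for every such minimizer.

## IV. EXACT GROUND STATE BEYOND MEAN-FIELD THEORY

Let $\Psi$ be any ground state of Eq. (7) on the full Fock space, with energy $E_0$. Its Nambu density matrix is $\Gamma_{\alpha\beta}(k)=\langle\psi^\dagger_{k\beta}\psi_{k\alpha}\rangle_\Psi$. Our main result is the following.

**Theorem.** *In the limit (9),*

$$
\max_k\|\Gamma(k)-\Pi(k)\|\to0 .\tag{20}
$$

*Moreover, let $\phi$ be a normalized eigenvector of $\mathcal H(k)$ with eigenvalue $E$, and let $\gamma=\phi^\dagger\psi_k$. The state $\gamma^\dagger\Psi$ (for $E>0$) or $\gamma\Psi$ (for $E<0$) has norm tending to one. For each $\varepsilon>0$, its weight outside the excitation energies between $(1-\varepsilon)|E|$ and $(1+\varepsilon)|E|$ tends to zero. The convergence is uniform in $k$ and $\phi$.*

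An energy estimate alone cannot prove this, because the Berry curvature lies in a fraction of order $U/t$ of the zone. We use the energy only to control local observables. The equation of motion then converts this into control at each momentum.

**Two standard tools.** If $[A,H]=EA+Z$, then

$$
(H-E_0+E)A\Psi=-Z\Psi,\qquad(H-E_0-E)A^\dagger\Psi=Z^\dagger\Psi .\tag{21}
$$

For $E>0$, the first identity and $H\ge E_0$ give $\|A\Psi\|\le\|Z\Psi\|/E$.

Next, let $X_i$ be the translates of an operator odd in the fermions, and let $X_k=N^{-1/2}\sum_ie^{-ik\cdot r_i}X_i$. Then

$$
\{X_k^\dagger,X_k\}=\frac1N\sum_{ij}e^{ik\cdot(r_i-r_j)}\{X_i^\dagger,X_j\}.\tag{22}
$$

If $X_i$ has fixed range, only nearby pairs contribute. Equation (22) is then a spatial average of local operators, and $\|X_k\|\le C\|X_i\|$.

We also have $\|X_k\|\le C$ when $X_i$ is a product of three factors chosen from $c_{ia\sigma}$, $\bar c_{ia\sigma}$ and their adjoints, although $\bar c$ is not local. To see this, move all factors at $i$ to the left in $\{X_i^\dagger,X_j\}$. The uncontracted terms cancel, leaving a fixed number of terms $K_{ij}F_iF'_j$ with $\|F_i\|,\|F'_j\|\le1$. The matrix $K$ is an entrywise product of blocks of $P$ and of the identity. It is therefore a submatrix of their tensor product, and $\|K\|\le1$. By the Cauchy–Schwarz inequality, each term contributes at most one to the norm of Eq. (22).

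**Occupation of the dispersive bands.** For a Bloch mode of band $n=1,2$, we have $[b_{kn\sigma},H]=\epsilon_n(k)b_{kn\sigma}+Z$. The operator $H-H_0$ has fixed range and strength $O(U)$, so $\|Z\|\le CU$ by Eq. (22). Equations (21) and (3) give

$$
\|b_{kn\sigma}\Psi\|\le\min\Big\{1,\frac{CU}{\epsilon_n(k)}\Big\},\qquad\frac1N\sum_{kn\sigma}\|b_{kn\sigma}\Psi\|\le C\eta .\tag{23}
$$

**Local observables.** In $H-H_0-V$, replace the factors $c$ by $\bar c$ one at a time. Each resulting difference contains one $b$, which can be moved to the far right, or one $b^\dagger$, which can be moved to the far left.

Expanding this factor in Bloch modes gives sums of operators $X_kb_{kn\sigma}$ and their adjoints. The linear or cubic $X_k$ have norm at most $CU$, as shown above. By Eq. (23), these sums have expectation $O(U\eta N)$ in $\Psi$. They have zero expectation in $\Phi$. Therefore

$$
0\ge\langle H\rangle_\Psi-\langle H\rangle_\Phi\ge\langle H_0+\bar H_U+\lambda N_f\rangle_\Psi-C(U\eta+\lambda')N .\tag{24}
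$$

Both $H_0$ and $\bar H_U$ are nonnegative. Together with Eq. (23), this shows that the total density $n$ of $f$ and $b$ particles in $\Psi$ obeys

$$
n\le C(U\eta+\lambda')/\lambda\to0 .
$$

Now let $O_i$ be the translates of an operator of fixed range and bounded norm. Normal ordering it with respect to $\Phi$ gives $\langle O\rangle_\Phi$ plus finitely many monomials. Each monomial has an $f$ or $b$ on the right, or an adjoint on the left. The Cauchy–Schwarz inequality then gives

$$
\Big|\frac1N\sum_i\langle O_i\rangle_\Psi-\langle O\rangle_\Phi\Big|\le C_O\sqrt n .\tag{25}
$$

In particular, the density tends to $2\nu$. The spatially averaged pair amplitude in orbital $a$ tends to $-\varrho_a\sqrt{\nu(1-\nu)}$.

**Equation of motion.** Wick's theorem with respect to $\Phi$ gives the operator identity

$$
[\psi_k,H]=\mathcal H(k)\psi_k+R_k+O(\lambda),\tag{26}
$$

where the last term is bounded in operator norm. The two Nambu components of the on-site remainder are

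$$
R_{ia}=g\int dr\,w_a(r)\,\Big(-:\!c^\dagger_{i\downarrow}c_{i\downarrow}c_{i\uparrow}\!:\,,\ \ :\!c^\dagger_{i\uparrow}c_{i\uparrow}c^\dagger_{i\downarrow}\!:\Big),\tag{27}
$$

with all fields evaluated at $r$. The remainder is of order $U$, the same as the gap, so it cannot simply be dropped.

The key observation is that it creates almost no low-energy weight. Only its pure creation part acts on $\Phi$. At given $i$ and $r$ there are just two flat-band creation operators, $f^\dagger_{i\uparrow}(r)$ and $f^\dagger_{i\downarrow}(r)$. A product of three of them vanishes by the Pauli principle.

Every term of $R_k\Phi$ and $R_k^\dagger\Phi$ therefore contains a dispersive particle. Each is a sum of finitely many expressions of the form

$$
N^{-1}\sum_{k_1k_2}F(k_1,k_2)\,b^\dagger_{k_1}\xi^\dagger_{k_2}\xi^\dagger_{k_3}\Phi,\qquad|F|\le CU .
$$

Here $\xi$ stands for $f$ or $b$, and $k_3$ is fixed by momentum conservation. Each summand is an eigenstate of $H_0$, with energy between that of $b_{k_1}$ and $24t$.

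Let $\chi_\kappa$ project onto $H_0\le\kappa t$. By Eq. (3), at most $C\kappa N$ values of $k_1$ survive this projection. Hence, for each component of $R_k$,

$$
\|\chi_\kappa R_k\Phi\|^2+\|\chi_\kappa R_k^\dagger\Phi\|^2\le C\kappa U^2 .\tag{28}
$$

**Removing the remainder.** We eliminate the high-energy part by a strictly local version of the Schrieffer–Wolff transformation [16]. Fix an integer $m$, and define the polynomials $Q$ and $p$ by

$$
Q(s)=[1-(s/24)^2]^m=1-s\,p(s).
$$

With $\mathcal LA=[A,H_0]/t$, set

$$
Y_i=t^{-1}p(\mathcal L)R_i,\qquad W_i=R_i-[Y_i,H_0]=Q(\mathcal L)R_i .\tag{29}
$$

Both operators have range at most $2m$. They satisfy $\|Y_i\|\le C_mU/t$ and $\|W_i\|\le C_mU$.

Since $H_0\Phi=0$ and $Q$ is even, we have $W_k\Phi=Q(H_0/t)R_k\Phi$ and $W_k^\dagger\Phi=Q(H_0/t)R_k^\dagger\Phi$. Using Eq. (28) with $\kappa=m^{-1/4}$ gives

$$
\langle\{W_k^\dagger,W_k\}\rangle_\Phi\le U^2\delta_m,\qquad\delta_m=C\big[m^{-1/4}+Q(m^{-1/4})^2\big].
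$$

Here $\delta_m\to0$ as $m\to\infty$. By Eq. (22), this anticommutator is a spatial average of local operators. Equation (25) therefore transfers the bound to the exact ground state, for all $k$ at once:

$$
\|W_k\Psi\|^2+\|W_k^\dagger\Psi\|^2\le U^2(\delta_m+C_m\sqrt n).\tag{30}
$$

**Quasiparticles.** Define $A=\gamma-\phi^\dagger Y_k$, so that $\|A-\gamma\|\le C_mU/t$. Equations (26) and (29) give $[A,H]=EA+Z$, with

$$
Z=\phi^\dagger W_k+E\,\phi^\dagger Y_k-\phi^\dagger[Y_k,H-H_0]+O(\lambda).\tag{31}
$$

By Eq. (22), the second and third terms have norms at most $C_m|E|U/t$ and $C_mU^2/t$. Section III showed that $|E|\ge U/C$. Hence

$$
\frac{\|Z\Psi\|+\|Z^\dagger\Psi\|}{|E|}\le C\sqrt{\delta_m+C_m\sqrt n}+C_m\frac Ut+C\frac\lambda U .\tag{32}
$$

We take the limit (9) first and then let $m\to\infty$. The right side tends to zero, uniformly in $k$ and $\phi$.

For $E>0$, the first identity in Eq. (21) gives $\|\gamma\Psi\|\to0$, and hence $\|\gamma^\dagger\Psi\|\to1$. The second identity shows that $A^\dagger\Psi$ is an approximate eigenstate with excitation energy $E$ and residual $o(E)$. Chebyshev's inequality then gives the spectral statement. For $E<0$, exchange $\gamma$ and $\gamma^\dagger$.

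In the eigenbasis of $\mathcal H(k)$, these bounds show that every matrix element of $\Gamma(k)-\Pi(k)$ tends to zero. This completes the proof. ∎

Equation (20) fixes the topology of the exact state. The matrix $\Gamma(k)$ has three eigenvalues near one and three near zero, so its occupied subspace defines a Chern number, as in Ref. [17]. We evaluate it with the lattice formula of Ref. [18], for $L$ large enough at the given couplings.

Along the linear interpolation from $\Gamma$ to $\Pi$, the occupied subspaces at neighboring momenta stay close. No link variable vanishes and no plaquette phase reaches $\pm\pi$, so the integer does not change. **The Chern number of the exact ground state is therefore given by Eq. (18), at every filling $0<\nu<1$.** At every momentum, the single-particle spectral weight at excitation energies below $(1-\varepsilon)E_g$ tends to zero.

## V. DISCUSSIONS AND CONCLUSIONS

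The transition has a direct signature. As $k\to M$, the spin-summed occupation of $p_x+ip_y$ minus that of $p_x-ip_y$ is $\mathrm{tr}(\ell_z\Gamma)$. By Eqs. (18) and (20), it changes from zero to $\pm2$ at $|\Omega|\approx0.311U$, for any filling.

The quasiparticle peaks are accessible to momentum-resolved radio-frequency spectroscopy. For $\nu\ge1/2$ and $|\Omega|\ge E_p+E_d\approx0.595U$, their gap is $E_d\approx0.284U$. This is more than twice the largest ratio of gap to interaction found in Ref. [7], although that model differs from ours.

The pairing field could be supplied by weak coupling to a molecular condensate [19]. Without interactions, it would produce a gap of at most order $\lambda$. The gap and threshold found here are larger by the diverging factor $U/\lambda$, and are thus generated by the attraction. This places the result outside the range of the stability theorems [13,14].

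Several points remain open:

- The pairing field must exceed the second-order scale $(U^2/t)\ln(t/U)$. We do not prove spontaneous symmetry breaking at $\lambda=0$, where our result is the mean-field one of Sec. III.
- The theorem is asymptotic and gives no numerical error at finite $U/t$.
- It controls single-particle spectral weight rather than the full many-body gap.
- The two spin blocks of Eq. (12) carry the four chiral edge modes counted in Ref. [6], but we have not proved an edge statement for the interacting system.
- We work in the tight-binding model, and have not designed a laser potential for the flat-band parameters.

In summary, the chiral $d$-wave state of the rotating orbital lattice persists beyond the mean-field approximation in the limit (9). At the flat-band point it extends over every partial filling, its gap is linear in the attraction, and its critical rotation is independent of density.
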